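\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{csquotes}

\title[Generalized factorization in three and more variables]{Generalized factorization of linear partial differential operators in three and more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dee}{\partial}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
A linear partial differential operator $L$ in $d$ variables is reducible in the generalized sense if one can add to $Lu=0$ new linear equations, not implied by it, so that the solutions still contain an arbitrary function of $d-1$ variables. For hyperbolic operators of second order in the plane this means that the Laplace cascade terminates. The obstacle to deciding reducibility is that the orders of the new equations are not known in advance.

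We bound these orders, and give an algorithm that finds all generalized factors, for operators of any order in $d\ge3$ variables whose principal symbol has distinct factors that cross non-involutively. As a consequence, reducibility is decidable for every second-order equation that is not a family of equations in the plane. We also show that Dini transformations do not detect all reducible operators. Both questions were raised by Tsarev.
\end{abstract}

\maketitle

\section{Introduction}

A generalized factor, or divisor, of a linear partial differential operator $L$ is an overdetermined system that includes $Lu=0$ and keeps some of the arbitrary functions of its general solution. Unlike decompositions into products of operators, divisors obey a Jordan--H\"older theorem. See the works of S.~Tsarev~\cite{Ts98,Ts08} and of P.~Cassidy and M.~Singer~\cite{CS}.

The subject goes back to Laplace's cascade method for the operators
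\begin{equation}\label{eq:plane}
\dee_x\dee_y+a\dee_x+b\dee_y+c\,,
\end{equation}
see~\cite{Darboux}. Le Roux~\cite{LeRoux} extended it to higher orders in the plane, and this line was continued by Tsarev~\cite{Ts05} and Kruglikov~\cite{Kr}. Equations with more independent variables were taken up by Dini~\cite{Dini} in 1902, and much later by Athorne~\cite{Ath}, Tsarev~\cite{Ts06} and Ganzha~\cite{Ga}.

A basic example in three variables is the family
\begin{equation}\label{eq:model}
L=(\dee_y+x\dee_z)\dee_x-n\,\dee_z\,,
\end{equation}
whose member $n=1$ is solved in~\cite{Ts06}. For a positive integer $n$ this operator is not a product of first-order operators. Still, $Lu=0$ has the solutions $u=(\dee_y+x\dee_z)^n\varphi(y,z)$ with arbitrary $\varphi$, and they satisfy the extra equation $\dee_x^{n+1}u=0$. So the order of the extra equation cannot be bounded in terms of the order of $L$ and the degrees of its coefficients.

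\begin{displayquote}
\textit{Problem 1: bound the orders of the divisors of a given operator in three or more variables, and decide whether it has a proper divisor.}
\end{displayquote}

The lack of such an algorithm is pointed out in~\cite[Sec.~1 and~5]{Ts06} and \cite[Sec.~3.1--3.2]{Ts08}. Grigoriev and Schwarz~\cite{GS04} gave an algorithm for ordinary factorization when the principal symbol is square-free. In the plane they also proved that such an operator has finitely many divisors up to equivalence, and they posed the computation of divisors as a challenge~\cite{GS08}. The known transformations of Laplace type come without a stopping rule. To our knowledge, Problem~1 has been open even for second-order operators in three variables. For those, the available method is that of Dini transformations, and \cite[Sec.~5]{Ts06} asks how it is related to generalized factorization. The analogue of the classical theorem on the Laplace cascade would be a positive answer to the following question.

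\begin{displayquote}
\textit{Problem 2: can every reducible second-order operator in three variables be brought to a product by Dini transformations?}
\end{displayquote}

We solve Problem~1 for operators of arbitrary order in $d\ge3$ variables whose principal symbol has distinct irreducible factors that cross \emph{non-involutively} (Definition~\ref{def:cross}). This is the generic situation for a reducible symbol. For two linear factors, given by vector fields $X$ and $Y$, it says that $[X,Y]$ is not a combination of $X$ and $Y$. The factors may have any degrees and any singularities, and there is no condition on the lower-order terms. To each crossing we attach an explicit index. A divisor can exist only if its indices are non-negative integers. In that case it is given by a single extra equation, whose order is bounded linearly in the indices and whose coefficients are found by linear algebra (Theorems~\ref{thm:main} and~\ref{thm:algorithm}).

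For second-order operators we treat all principal symbols (Theorem~\ref{thm:second}). The result is a finite test for every equation that is not a family of equations~\eqref{eq:plane} depending on parameters. The answer to Problem~2 is negative (Theorem~A). We give no algorithm for involutive crossings in general, which include the termination problem for~\eqref{eq:plane}, nor for repeated factors in orders above two.

In the proof we regard $L$ as an ordinary differential operator over a skew field. It then has a formal right factor $P$ with a prescribed symbol, and a divisor exists exactly when the coefficients of $P$ are fractions of differential operators. The main step is an analogue of the Fuchs relation: the residues of one subprincipal coefficient of $P$ control the possible denominators. A dimension count then bounds the order, and a second count shows that finitely many terms of $P$ decide the question.

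Sec.~\ref{sec:known} contains the definitions and the known constructions of divisors. The main results are proved in Sec.~\ref{sec:main}. The computation that settles Problem~2 is in the appendix.

\section{Divisors and their known types}\label{sec:known}

Let $K$ be a field of characteristic zero with commuting derivations $\dee_1,\dots,\dee_d$. Put $D=K[\dee_1,\dots,\dee_d]$ and $S=K[\xi_1,\dots,\xi_d]$, and write $\sigma(H)\in S$ for the principal symbol of $H\in D$. A vector field is an element of $\sum K\dee_i$. The Poisson bracket is
\[
\{f,g\}=\sum_i\left(f_{\xi_i}\,\dee_i g-g_{\xi_i}\,\dee_i f\right),
\]
where $\dee_i$ acts on the coefficients. Throughout, $L\in D$ has order $m$.

\begin{definition}[cf.~\cite{Gr,GS08}]
A \emph{divisor} of $L$ is a left ideal $I\subset D$ containing $L$. Its \emph{symbol} $\sigma(I)$ is the greatest common divisor of the principal symbols of its elements. The divisor is \emph{proper} if $0<\deg\sigma(I)<m$. Two divisors $I,I'$ are \emph{equivalent} if $I$, $I'$ and $I+I'$ have the same symbol. We call $L$ \emph{reducible} if it has a proper divisor over some differential field extension of $K$.
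\end{definition}

The symbols of the elements of $I$ span $\sigma(I)$ times an ideal of codimension at least two. Hence the image in $D/I$ of the operators of order at most $k$ has dimension
\begin{equation}\label{eq:hilb}
\deg\sigma(I)\,\frac{k^{d-1}}{(d-1)!}+O(k^{d-2})\,.
\end{equation}
In classical terms, the solutions of $I$ depend on $\deg\sigma(I)$ functions of $d-1$ variables. The only divisor with symbol of degree $m$ is $DL$. Thus $L$ is reducible exactly when it is not simple in Tsarev's quotient category~\cite[Sec.~3.2]{Ts08}, taken over a differentially closed field. Equivalently, its group of solutions is not almost simple in the sense of~\cite{CS}.

The following constructions of divisors are known.

\smallskip
\noindent\textbf{1\quad\textit{Right factors}}\\
If $L=L_1M$, then $DM$ is a divisor with symbol $\sigma(M)$. When $\sigma(L_1)$ and $\sigma(M)$ are coprime, the lower-order terms of both factors are determined one after another, as in Hensel's lemma~\cite{GS04}.

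\smallskip
\noindent\textbf{2\quad\textit{Laplace divisors and solution formulas}}\\
Let $X\neq0$ be a vector field. A \emph{Laplace divisor along $X$} of order $k$ is a divisor with symbol $\sigma(X)$ of the form
\[
DL+D(X^k+c_1X^{k-1}+\dots+c_k)\,,\qquad c_i\in K\,.
\]
A \emph{solution formula along $X$} is an operator $W\notin DX$ such that $LW\in DX$. Then $u=W\varphi$ solves $Lu=0$ for every first integral $\varphi$ of $X$. The classical result is as follows.

\begin{theorem}[see~\cite{Darboux} and {\cite[Sec.~2]{Ts06}}]\label{thm:laplace}
An operator~\eqref{eq:plane} has a solution formula $\sum w_i\dee_y^i$ along $\dee_x$ if and only if its chain of Laplace transformations starting with $u\mapsto(\dee_x+b)u$ terminates.
\end{theorem}

\smallskip
\noindent\textbf{3\quad\textit{Dini transformations}}\\
Let $d=3$ and $L=G_1G+H$, where $G_1$, $G$, $H$ are first-order operators. If
\begin{equation}\label{eq:dini}
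[G,H]\in KG+KH\,,
\end{equation}
then cross-differentiation of $Gu=v$, $Hu=-G_1v$ gives a second-order equation for $v$. This is a \emph{Dini transformation}~\cite{Dini,Ts06}. If a chain of them ends in a product, then $Lu=0$ is solved through first-order equations. It is asserted in~\cite[Theorem~1]{Ts06} that~\eqref{eq:dini} can generically be achieved by choosing the zeroth-order terms of $G$ and $G_1$. However, the zeroth-order term of $G_1$ drops out of~\eqref{eq:dini}, so the condition is a real restriction on $L$; compare Ganzha's treatment in~\cite{Ga}.

\smallskip
\noindent\textbf{4\quad\textit{Concatenations}}\\
Let $A,B\in D$ have positive orders and coprime symbols, and let $[A,B]$ commute with $B$. For an integer $n\ge0$,
\begin{equation}\label{eq:concat}
L=BA-n[A,B]\qquad\text{satisfies}\qquad LB^n=B^{n+1}A\,.
\end{equation}
By~\eqref{eq:hilb}, $\{H: HB^n\in DA\}$ is then a divisor with symbol $\sigma(A)$. This covers~\eqref{eq:model}. Taking $B=\dee_1$ and $A=A_0+x_1A_1$, where $A_0,A_1$ have constant coefficients, one gets divisors with irreducible symbols of any degree.

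Identities of this type, and the special role of integer values of the subprincipal part at a transversal non-involutive crossing, are familiar in microlocal analysis. See Boutet de Monvel--Treves~\cite{BT}, Kashiwara--Kawai--Oshima~\cite{KKO} and Folland--Stein~\cite{FS}. The indices defined below extend that invariant to arbitrary non-involutive crossings.

\section{The factorization problem in $d\ge3$ variables}\label{sec:main}

\subsection{Reduction to ordinary operators over a skew field}

From now on $d\ge3$. We make a linear change of the derivations with rational coefficients and divide $L$ by a function, so that $L$ is monic of degree $m$ in $\dee_1$. Factors of $\sigma(L)$ are taken monic in $\xi_1$. Put
\[
\xi'=(\xi_2,\dots,\xi_d)\,,\qquad S'=K[\xi']\,,\qquad R=K[\dee_2,\dots,\dee_d]\,,
\]
and let $R_k\subset R$ be the space of operators of order at most $k$. The ring $R$ is a left and right Ore domain; let $F$ be its skew field of fractions. Let $E$ be the skew field of formal series $a_k+a_{k-1}+\cdots$, where $a_j\in K(\xi')$ is homogeneous of degree $j$, with the product
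\begin{equation}\label{eq:leibniz}
a\circ b=\sum_\alpha\frac1{\alpha!}\,\dee_\xi^\alpha a\;\dee^\alpha b\,.
\end{equation}
Then $R\subset F\subset E$ and $D\subset F[\dee_1]\subset E[\dee_1]$. Elements of $E[\dee_1]$ are series of homogeneous terms from $K(\xi')[\xi_1]$, again multiplied by~\eqref{eq:leibniz}. The top term is the principal symbol, and its degree of homogeneity is the order. For an operator, $\deg$ means the degree in $\dee_1$. We call an operator \emph{normalized} if it is monic in $\dee_1$ and its order equals its degree.

The passage to $F[\dee_1]$ is due to Tsarev~\cite{Ts98}. For the next lemma in the plane see also~\cite{Gr,GS08}.

\begin{lemma}\label{lem:ore}
For a divisor $I$, the left ideal $F[\dee_1]I$ is generated by a normalized right factor $P$ of $L$, and $\sigma(P)=\sigma(I)$. Conversely, let $P\in F[\dee_1]$ be a normalized right factor of $L$, and let $M=TP\in D$ with $0\neq T\in R$. Then $DL+DM$ is a divisor with symbol $\sigma(P)$.
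\end{lemma}

\begin{proof}
The ring $F[\dee_1]$ is Euclidean. Let $P$ be the monic generator, and write $L=P'P$. We have $\deg_{\xi_1}\sigma(P)\le\deg P$, and the same for $P'$. Adding these inequalities gives $m\le m$, so both are equalities and $P$ is normalized. By Gauss's lemma $\sigma(P)\in S$. It divides the symbols of all elements of $I$, and hence it divides $\sigma(I)$. Clearing denominators, we find $0\ne T\in R$ with $TP\in I$. So $\sigma(I)$ divides $\sigma(T)\sigma(P)$. Being monic in $\xi_1$, it is prime to $\sigma(T)\in S'$, and therefore $\sigma(I)=\sigma(P)$. The converse follows by applying this to $I=DL+DM$.
\end{proof}

Now fix a decomposition
\begin{equation}\label{eq:pq}
\sigma(L)=pq\,,\qquad \gcd(p,q)=1\,,\qquad \deg p=r\ge1\,,\quad \deg q=s\ge1\,.
\end{equation}
Let $l_k$ be the homogeneous term of degree $m-k$ of $L$, and put
\[
h=\sum_{i=1}^d q_{\xi_i}\,\dee_ip-l_1\,,\qquad \mathcal A=K(\xi')[\xi_1]/(p)\,.
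\]
The element $q$ is invertible in $\mathcal A$. Define $\tau\in K(\xi')$ by
\begin{equation}\label{eq:tau}
h/q=\tau\,\xi_1^{r-1}+(\text{lower powers of }\xi_1)\qquad\text{in }\mathcal A\,.
\end{equation}
The next lemma is the Hensel procedure of~\cite{GS04}, continued to negative orders.

\begin{lemma}\label{lem:hensel}
The operator $L$ has exactly one normalized right factor
\[
P=\dee_1^r+a_1\dee_1^{r-1}+\dots+a_r\in E[\dee_1]
\]
with symbol $p$. Each homogeneous term of $P$ is obtained from $L$, $p$, $q$ by finitely many rational operations and differentiations. The term of degree $0$ of $a_1$ is $-\tau$.
\end{lemma}

\begin{proof}
The left cofactor must be normalized with symbol $q$. Write the two factors as $q+q_1+\cdots$ and $p+p_1+\cdots$. Here $q_k$ and $p_k$ are homogeneous of degrees $s-k$ and $r-k$, with $\deg_{\xi_1}q_k<s$ and $\deg_{\xi_1}p_k<r$. In degree $m-k$, formula~\eqref{eq:leibniz} gives an equation $qp_k+pq_k=c_k$, where $c_k$ is determined by $l_k$ and the earlier terms, and $\deg_{\xi_1}c_k<m$. Since $p$ and $q$ are coprime in $K(\xi')[\xi_1]$, it has a unique solution. Finally $c_1=-h$, so $p_1=-h/q$ in $\mathcal A$.
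\end{proof}

\begin{corollary}\label{cor:rational}
A divisor with symbol $p$ exists if and only if $TP\in D$ for some $0\neq T\in R$. It is unique up to equivalence. If it exists over a differential extension $K'$, then it exists over $K$.
\end{corollary}

\begin{proof}
The first two statements follow from the two lemmas. The factor $P$ does not change under extension of the field. Suppose $TP=M$ over $K'$. Write $T=\sum c_jT_j$ and $M=\sum c_jM_j$, where the $c_j\in K'$ are linearly independent over $K$ and $T_j,M_j$ are defined over $K$. The $c_j$ remain independent over $K(\xi')$. Hence $T_jP=M_j$ for every $j$, and some $T_j$ is non-zero.
\end{proof}

\subsection{Indices of the crossings}

The projective variety $p=q=0$ has pure codimension two. Projection from a general point maps it, with its reduced structure, birationally onto a hypersurface. Rational points are Zariski dense, so we may choose our linear change of derivations in such a way that $\xi\mapsto\xi'$ is such a projection.

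Let $\mathcal R$ be the set of irreducible factors $\rho\in S'$ of the resultant of $p$ and $q$ with respect to $\xi_1$. Let $\cO_\rho\subset K(\xi')$ be the ring of fractions with denominator prime to $\rho$, and let $\kappa_\rho$ be its residue field. Our choice of derivations gives the following property, which can be checked by Euclid's algorithm:
\begin{equation}\label{eq:generic}
\text{for each $\rho\in\mathcal R$, $p$ and $q$ have just one common root in $\overline{\kappa_\rho}$.}
\end{equation}
This root lies in $\kappa_\rho$. Lift it to $\theta_\rho\in\cO_\rho$ and put
\[
\omega_\rho=\{\xi_1-\theta_\rho\,,\,\rho\}\in\cO_\rho\,.
\]
Since $\{\rho f,\rho\}=\rho\{f,\rho\}$, the class of $\omega_\rho$ modulo $\rho$ does not depend on the lift.

\begin{definition}\label{def:cross}
The polynomials $p$ and $q$ \emph{cross non-involutively} if no minimal prime $\mathfrak p\subset S$ over $(p,q)$ satisfies $\{\mathfrak p,\mathfrak p\}\subset\mathfrak p$.
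\end{definition}

For instance, it is enough that $\{p,q\}$ does not vanish identically on any component of $p=q=0$. By~\eqref{eq:generic}, the minimal primes correspond to the elements $\rho\in\mathcal R$, and $\mathfrak pS_{\mathfrak p}$ is generated by $\xi_1-\theta_\rho$ and $\rho$. So the condition says precisely that every $\omega_\rho$ is a unit of $\cO_\rho$.

\begin{definition}
Let $p$ and $q$ cross non-involutively. The \emph{index} of $L$ at $\rho\in\mathcal R$ is
\[
\nu_\rho=\frac{\rho\,\tau}{\omega_\rho}\bmod\rho\ \in\ \kappa_\rho
\]
if $\rho\tau\in\cO_\rho$, and $\nu_\rho=\infty$ otherwise.
\end{definition}

The indices involve only the terms of orders $m$ and $m-1$ in $L$. For the operator~\eqref{eq:model} and $p=\sigma(\dee_x)$ there is one index, equal to $n$ (see the proof of Theorem~\ref{thm:second}).

\subsection{A relation of Fuchs type}\label{sec:fuchs}

Let $V=E[\dee_1]/E[\dee_1]P$, and let $u\in V$ be the class of $1$. Every $v\in V$ equals $Hu$ for a unique $H$ with $\deg H<r$. We put $\ord v=\ord H$ and $\sigma(v)=\sigma(H)\in\mathcal A$. Division by the normalized operator $P$ does not raise the order. Hence, for any $H\in E[\dee_1]$ and $v\in V$,
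\begin{equation}\label{eq:ord}
\ord Hv\le\ord H+\ord v\,,
\end{equation}
with equality exactly when $\sigma(H)\sigma(v)\neq0$ in $\mathcal A$. In that case $\sigma(Hv)=\sigma(H)\sigma(v)$.

Put $U=Du$, and let $\gr U\subset\mathcal A$ be the $K$-span of the symbols of elements of $U$. It is a graded $S$-module containing $S/(p)$. The following theorem does not assume that the crossing is non-involutive.

\begin{theorem}\label{thm:fuchs}
Assume~\eqref{eq:pq} and~\eqref{eq:generic}, and let $L$ have a divisor with symbol $p$. Then there are integers $n_\rho\ge0$, $\rho\in\mathcal R$, such that
\begin{equation}\label{eq:fuchs}
\tau-n_\rho\,\frac{\omega_\rho}{\rho}\in\cO_\rho
\end{equation}
and
\begin{equation}\label{eq:Delta}
\Delta\cdot\gr U\subset S/(p)\,,\qquad\text{where}\quad \Delta=\prod_{\rho\in\mathcal R}\rho^{\,n_\rho}\,.
\end{equation}
\end{theorem}

We prove this by computing one trace in two bases of $V$. Traces of subprincipal terms are used in a similar spirit in Gabber's proof of the involutivity of characteristic varieties~\cite{Gabber}. The hypotheses of the theorem are in force in the next three lemmas.

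\begin{lemma}\label{lem:den}
\begin{enumerate}
\item There is a homogeneous $0\ne w\in S'$ with $w\cdot\gr U\subset S/(p)$.
\item For every $0\neq v\in U$ there is $j\ge0$ with $q^j\sigma(v)\in S/(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Since $Lu=0$, the elements $\dee_1^ju$ with $j<m$ generate $U$ over $R$. By Corollary~\ref{cor:rational}, $P\in F[\dee_1]$. So the coordinates of these elements in the basis $u,\dots,\dee_1^{r-1}u$ lie in $F$. Choose $0\ne W\in R$ such that $aW\in R$ for each of these finitely many coordinates $a$. The same then holds for the coordinates of every element of $U$, and we take $w=\sigma(W)$.

(2). Write $v=Hu$ with $H\in D$, and use induction on $\ord H-\ord v\ge0$. If this number is zero, then $\sigma(v)\in S/(p)$. Otherwise $\sigma(H)=fp$ with $f\in S$. Choose $H_q,H_f\in D$ with symbols $q,f$. Then $H_qv=(H_qH-H_fL)u$, and the operator in parentheses has order less than $s+\ord H$. Since $q$ is invertible in $\mathcal A$, the element $H_qv$ has order $s+\ord v$ and symbol $q\sigma(v)$. So the induction hypothesis applies to it.
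\end{proof}

By a \emph{frame} we mean a column $e=(e_1,\dots,e_r)^t$ of elements of $V$ of order $0$ whose symbols form a basis of $\mathcal A$ over $K(\xi')$. A frame is a basis of $V$ over $E$, and $\ord\sum c_je_j=\max\ord c_j$. We can therefore write
\[
\dee_1e=\Gamma e\,,\qquad \Gamma=A+B+\cdots,
\]
with matrices $A$ and $B$ homogeneous of degrees $1$ and $0$. Here $A$ is the matrix of multiplication by $\xi_1$ in the basis $\sigma(e_j)$. Put $\chi(e)=\tr B$.

\begin{lemma}\label{lem:trace}
Let $e$ and $\tilde e=Ge$ be frames, with leading matrices $A$ and $\tilde A$. Let $g$ be the term of degree $0$ of $G$. Then $\tilde A=gAg^{-1}$ and
\[
\chi(\tilde e)-\chi(e)=\tr\Big[\Big(\dee_1g+\sum_{i\ge2}\big(g_{\xi_i}\,\dee_iA-\tilde A_{\xi_i}\,\dee_ig\big)\Big)g^{-1}\Big].
\]
\end{lemma}

\begin{proof}
We have $G=g+g_{-1}+\cdots$ with $g$ invertible, and $\tilde\Gamma G=G\Gamma+\dee_1(G)$. In degree $1$ this reads $\tilde Ag=gA$. In degree $0$ it reads
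\[
\tilde Bg+\tilde Ag_{-1}+\sum_{i\ge2}\tilde A_{\xi_i}\dee_ig=gB+g_{-1}A+\sum_{i\ge2}g_{\xi_i}\dee_iA+\dee_1g\,.
\]
Multiply by $g^{-1}$ on the right and take the trace. The terms with $g_{-1}$ cancel, because $g^{-1}\tilde A=Ag^{-1}$.
\end{proof}

Fix $\rho\in\mathcal R$. Since $d\ge3$, we can choose $\lambda\in\{\dee_2,\dee_3\}$ whose symbol $\ell$ is prime to $\rho$. The homogeneous elements of degree $0$ in $\cO_\rho$ form a discrete valuation ring $\cO^0$ with uniformizer $\pi=\rho/\ell^{\deg\rho}$. Consider the $\cO^0$-modules
\[
\Lambda^0=\bigoplus_{j<r}\cO^0\,(\xi_1/\ell)^j\ \subset\ \Lambda=\sum_{0\neq v\in U}\cO^0\,\ell^{-\ord v}\sigma(v)\,.
\]
Both are stable under multiplication by $\xi_1/\ell$. By Lemma~\ref{lem:den}, $\Lambda$ is free of rank $r$, the quotient $\Lambda/\Lambda^0$ has finite length, and $q/\ell^s$ acts on it nilpotently. We define $n_\rho$ to be this length.

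\begin{lemma}\label{lem:frames}
There are frames $e$ and $f$, whose symbols are bases of $\Lambda$ and $\Lambda^0$ respectively, such that $\chi(e)\in\cO_\rho$ and $\chi(f)-\tau\in\cO_\rho$.
\end{lemma}

\begin{proof}
Let $E_\rho\subset E$ be the subring of series with all terms in $\cO_\rho$. It contains $R$. It also contains the inverse of each element of $R$ whose symbol is prime to $\rho$.

By Nakayama's lemma, we can choose $v_1,\dots,v_r\in U$ so that the symbols of $e_j=\lambda^{-\ord v_j}v_j$ form a basis of $\Lambda$. We claim that $U\subset\sum E_\rho v_j$. For $0\neq v\in U$ there is a homogeneous relation $c\,\sigma(v)=\sum c_j\sigma(v_j)$ with $c,c_j\in S'$ and $\rho\nmid c$. Lift $c,c_j$ to $C,C_j\in R$. Then $v'=Cv-\sum C_jv_j$ lies in $U$, and
\[
v=\sum C^{-1}C_jv_j+C^{-1}v'\,,\qquad \ord C^{-1}v'<\ord v\,.
\]
Repeat this with $v'$, and so on. We see that the coordinates of $v$ in the basis $v_j$ agree with elements of $E_\rho$ up to terms of arbitrarily low order. This proves the claim. Apply it to $\dee_1v_j\in U$. Since $\dee_1$ commutes with $\lambda$, the matrix $\Gamma$ of the frame $e$ has entries in $E_\rho$. Hence $\chi(e)\in\cO_\rho$.

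Now take $f_j=\lambda^{1-j}\dee_1^{j-1}u$. For $j<r$ we have $\dee_1f_j=\lambda f_{j+1}$. So the only diagonal entry of $\Gamma$ that can be non-zero is $-\lambda^{1-r}a_1\lambda^{r-1}$. The term of degree $1$ of $a_1$ is a polynomial, and its term of degree $0$ is $-\tau$. By~\eqref{eq:leibniz}, $\chi(f)-\tau\in\cO_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fuchs}]
By the theorem on elementary divisors, there are frames $e'$ and $f'$ whose symbols are bases of $\Lambda$ and $\Lambda^0$ with
\[
\sigma(f'_j)=\pi^{k_j}\sigma(e'_j)\,,\qquad k_j\ge0\,,\qquad \sum k_j=n_\rho\,.
\]
Both modules are stable under $\xi_1/\ell$, so the leading matrices of $e,e',f,f'$ have entries in $\cO_\rho$. For the changes from $e$ to $e'$ and from $f$ to $f'$ we have $g\in GL_r(\cO^0)$. By Lemmas~\ref{lem:trace} and~\ref{lem:frames},
\[
\tau\equiv\chi(f')-\chi(e')\pmod{\cO_\rho}\,.
\]
Let $A$ be the leading matrix of $e'$. For the change from $e'$ to $f'$ we have $g=\operatorname{diag}(\pi^{k_j})$, so $A$ and $\tilde A$ have the same diagonal. Lemma~\ref{lem:trace} gives
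\begin{equation}\label{eq:jump}
\chi(f')-\chi(e')=\sum_jk_j\frac{\{\xi_1-A_{jj},\pi\}}{\pi}\equiv\frac1\rho\Big\{n_\rho\xi_1-\sum_jk_jA_{jj}\,,\,\rho\Big\}\pmod{\cO_\rho}\,.
\end{equation}

Consider the layer $(\pi^i\Lambda+\Lambda^0)/(\pi^{i+1}\Lambda+\Lambda^0)$. It has the basis $\pi^i\sigma(e'_j)$, $k_j>i$, over $\cO^0/(\pi)$. The trace of $\xi_1/\ell$ on it is $\sum_{k_j>i}A_{jj}/\ell$. On this layer $p/\ell^r$ acts as zero and $q/\ell^s$ acts nilpotently. By~\eqref{eq:generic}, all eigenvalues of $\xi_1/\ell$ therefore equal $\theta_\rho/\ell$. Summing over $i\ge0$, we obtain
\[
\sum_jk_jA_{jj}\equiv n_\rho\theta_\rho\pmod{\rho\,\cO_\rho}\,.
\]
Substitution into~\eqref{eq:jump} gives~\eqref{eq:fuchs}.

The resultant lies in $(p,q)$. So by Lemma~\ref{lem:den}(2), the coordinates of the elements of $\gr U$ in the basis $1,\dots,\xi_1^{r-1}$ have poles only at the primes $\rho\in\mathcal R$. Since $\pi^{n_\rho}\Lambda\subset\Lambda^0$, the pole at $\rho$ has order at most $n_\rho$. This is~\eqref{eq:Delta}.
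\end{proof}

Below we write $\delta=\deg\Delta=\sum n_\rho\deg\rho$.

\subsection{The case of a divisor with linear symbol}

Divisors with linear symbol are the ones that give solutions in closed form.

\begin{theorem}\label{thm:linear}
Let $X\neq0$ be a vector field.
\begin{enumerate}
\item $L$ has a divisor with symbol $\sigma(X)$ over some differential extension if and only if it has a solution formula along $X$ over some differential extension.
\item If this holds and $p=\sigma(X)$ satisfies~\eqref{eq:pq}, then $L$ has a Laplace divisor along $X$, defined over $K$, of order at most $\binom{\delta+d-1}{d-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $X\in\dee_1+R$. Then $a\mapsto[X,a]$ preserves $R$ and $F$ and does not raise the order.

(1). Let $LW=L_1X$ with $W\notin DX$. Reducing $W$ modulo $DX$, we may assume $0\ne W\in R$. Then $WXW^{-1}=X-[X,W]W^{-1}$ is a normalized right factor of $L$, and Lemma~\ref{lem:ore} applies.

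Conversely, enlarge $K$ so that the divisor is defined over it. Then $L$ has a right factor $P=X-\Phi$ with $\Phi\in F$, $\ord\Phi\le0$. For the class $u$ of $1$ modulo $P$ we have
\begin{equation}\label{eq:Xaction}
X(au)=([X,a]+a\Phi)\,u\,,\qquad a\in F\,.
\end{equation}
Write $Du=Ju$, where $J\subset F$ is a finitely generated left $R$-module containing $1$. Then $J^*=\{W\in F: JW\subset R\}$ is a non-zero right ideal of $R$. Put $\nabla W=[X,W]-\Phi W$. For $a\in J$ and $W\in J^*$,
\[
a\,\nabla W=[X,aW]-([X,a]+a\Phi)W\in R\,.
\]
So $\nabla$ preserves each $J^*\cap R_k$. Take $k$ for which this space is non-zero, and a basis $W_i$ of it as a right $K$-space. Write $\nabla W_i=\sum_jW_j\gamma_{ji}$. For $W=\sum W_iy_i$, the equation $\nabla W=0$ becomes
\[
X(y_j)+\sum_i\gamma_{ji}y_i=0\,.
\]
This system is solved for the derivatives $\dee_1y_j$, so it has a non-zero solution in a differential extension. Then $PW=WX$, so $X$ divides $LW$ on the right in $F[\dee_1]$. Since $X$ is monic, $LW\in DX$.

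(2). By Corollary~\ref{cor:rational} the divisor exists over $K$, and~\eqref{eq:generic} is automatic for linear $p$. By~\eqref{eq:Xaction}, all $X^ju$ have order at most $0$. By~\eqref{eq:Delta}, the elements of $U$ of order at most $0$ form a space of dimension at most $\binom{\delta+d-1}{d-1}$. So $Mu=0$ for a monic polynomial $M$ in $X$ whose degree does not exceed this number. The symbol of $DL+DM$ is divisible by $p$, and it divides both $pq$ and a power of $p$. Hence it equals $p$.
\end{proof}

The bound in (2) is attained for all $d\ge3$ and $\delta=n\ge1$, already by second-order operators. Use variables $x,y_1,\dots,y_{d-1}$, and in~\eqref{eq:concat} take
\[
A=X=\dee_x\,,\qquad B=x+\sum_{i=1}^{d-1}x^{(n+1)^i}\dee_{y_i}\,.
\]
Here $\delta=n$, by the computation in the proof of Theorem~\ref{thm:second}. The solution formula $B^n$ gives the unique factor $P$, so every element $M$ of a divisor with symbol $\sigma(X)$ satisfies $MB^n\in DX$. If $M$ is a polynomial in $\dee_x$, it must annihilate all coefficients of $B^n$. Up to constant factors, these are $\binom{n+d-1}{d-1}$ distinct powers of $x$. So a non-zero $M$ has at least this order.

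\subsection{The case of a symbol of arbitrary degree}

We first bound the order of the denominator $T$ in Corollary~\ref{cor:rational}. In this subsection $e=d-1$, so that $\dim R_k=\binom{k+e}{e}$.

\begin{theorem}\label{thm:bound}
Under the hypotheses of Theorem~\ref{thm:fuchs}, $TP\in D$ for some $0\ne T\in R$ of order at most $t=3(d-1)r\delta$.
\end{theorem}

\begin{proof}
Let $U^0=\bigoplus_{i<r}R\,\dee_1^iu$, so that $\gr U^0=S/(p)$. Let $U_j$ and $U_j^0$ consist of the elements of order at most $j$. By~\eqref{eq:Delta} these spaces are finite-dimensional, and $\gr U/\gr U^0$ embeds into $\bigoplus_{i<r}(\Delta^{-1}S'/S')\,\xi_1^i$. Hence
\[
\dim U_j/U_j^0\le r\left[\binom{j+\delta+e}{e}-\binom{j+e}{e}\right]\le r\delta\binom{j+\delta+e-1}{e-1}.
\]
We claim that this is less than $\dim R_t$ for $j=t+r$. That is clear for $\delta=0$. For $\delta\ge1$ we have $r+\delta\le2r\delta$, so
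\[
\binom{t+r+\delta+e-1}{e-1}\Big/\binom{t+e-1}{e-1}=\prod_{i=1}^{e-1}\Big(1+\frac{r+\delta}{t+i}\Big)<\exp\frac23<2\,,
\]
whereas $\dim R_t=\frac{t+e}{e}\binom{t+e-1}{e-1}>3r\delta\binom{t+e-1}{e-1}$. This proves the claim.

So the $K$-linear map $R_t\to U_{t+r}/U^0_{t+r}$, $T\mapsto T\dee_1^ru$, has a non-zero element $T$ in its kernel. Then $Mu=0$ for some $M\in D$ of degree $r$ with leading coefficient $T$. This means that $M=TP$.
\end{proof}

The equality $TP=M$ still involves infinitely many terms of $P$. For an integer $t\ge0$, consider its truncation
\begin{equation}\label{eq:system}
\begin{gathered}
T\in R_t\,,\qquad M\in D\,,\qquad \ord M\le t+r\,,\\
\ord(TP-M)<-d(m+1)(t+m)\,.
\end{gathered}
\end{equation}
After clearing denominators in $\xi'$, this is a finite homogeneous system of linear algebraic equations over $K$ for the coefficients of $T$ and $M$. Its matrix is computed by Lemma~\ref{lem:hensel}.

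\begin{theorem}\label{thm:finite}
Assume~\eqref{eq:pq}. Every non-zero solution of~\eqref{eq:system} has $T\neq0$ and $TP=M$.
\end{theorem}

\begin{proof}
A differential operator of negative order is zero. Hence $T\ne0$, and $M$ has degree $r$ and leading coefficient $T$. Put $c=t+m$ and $k=e(m+1)c$. We look for $N,C_0,\dots,C_s\in R_k$, not all zero, such that
\[
H=NL-L_1M\,,\qquad\text{where}\quad L_1=\sum_{j=0}^sC_j\dee_1^j\,,
\]
has degree less than $r$. The coefficients of $\dee_1^r,\dots,\dee_1^m$ in $H$ define a $K$-linear map $R_k^{\,s+2}\to R_{k+c}^{\,s+1}$. It has a non-zero kernel, because $s+2\le m+1$ and so
\[
\frac{\dim R_{k+c}}{\dim R_k}=\prod_{i=1}^e\Big(1+\frac c{k+i}\Big)<\exp\frac1{m+1}<\frac{s+2}{s+1}\,.
\]
Take a non-zero element of the kernel. In $V$ we have $Lu=Pu=0$, so $Hu=L_1(TP-M)u$. Since $\ord L_1\le k+s\le d(m+1)c$, inequality~\eqref{eq:ord} gives $\ord Hu<0$. But $\deg H<r$, so $\ord H=\ord Hu$. Therefore $H=0$, that is,
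\[
NL=L_1M\,.
\]
Here $N\neq0$, since otherwise $L_1=0$ as well. It follows that $T^{-1}M$ is a right factor of $L$. It is monic and differs from $P$ by terms of negative order. By the uniqueness in Lemma~\ref{lem:hensel}, it equals $P$.
\end{proof}

\subsection{The general statements}

We now combine these results.

\begin{theorem}\label{thm:main}
Let $L$ be an operator in $d\ge3$ variables over a differential field $K$ of characteristic zero. Let $\sigma(L)=pq$, where $p$ and $q$ are coprime, have positive degrees and cross non-involutively. Normalize $L$ and the derivations as above, so that~\eqref{eq:generic} holds. Then the following are equivalent.
\begin{enumerate}
\item $L$ has a divisor with symbol $p$ over some differential extension of $K$.
\item All indices $\nu_\rho$ are non-negative integers, and the linear system~\eqref{eq:system} has a non-zero solution for
\[
t=3(d-1)\deg p\,\sum_{\rho\in\mathcal R}\nu_\rho\deg\rho\,.
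\]
\end{enumerate}
For any such solution $(T,M)$, the ideal $DL+DM$ is a divisor with symbol $p$. It is defined over $K$ and is unique up to equivalence.
\end{theorem}

\begin{proof}
Assume (1). By Corollary~\ref{cor:rational} the divisor exists over $K$. Each $\omega_\rho$ is a unit, so~\eqref{eq:fuchs} gives $\nu_\rho=n_\rho$. Theorem~\ref{thm:bound} then supplies a solution of~\eqref{eq:system}. The converse and the last statements follow from Theorem~\ref{thm:finite}, Lemma~\ref{lem:ore} and Corollary~\ref{cor:rational}.
\end{proof}

If all indices vanish, then $t=0$ and the divisor comes from an ordinary right factor, as in~\cite{GS04}. For involutive crossings no bound in terms of the parts of orders $m$ and $m-1$ is possible. Indeed, these parts are the same for all operators $\dee_x\dee_y-n(n+1)/(x+y)^2$, while the Laplace chain has length $n$~\cite[Sec.~2]{Ts06}.

In the algorithmic statements, $K$ is an explicitly given differential field that is finitely generated as a field over $\mathbb Q$. This covers coefficients that are rational or algebraic functions over $\overline{\mathbb Q}$. After a finite extension, we may assume that the irreducible factors of $\sigma(L)$ are absolutely irreducible.

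\begin{theorem}\label{thm:algorithm}
Let $d\ge3$. Suppose that $\sigma(L)$ is square-free and that any two of its irreducible factors cross non-involutively. There is an algorithm that finds, up to equivalence, all proper divisors of $L$ over all differential extensions of $K$. In particular, it decides whether $L$ is reducible and whether $L$ has a solution formula.
\end{theorem}

\begin{proof}
The symbol $p$ of a proper divisor is one of finitely many products of irreducible factors of $\sigma(L)$. Put $q=\sigma(L)/p$. A minimal prime over $(p,q)$ is minimal over the ideal generated by one factor of $p$ and one factor of $q$. So $p$ and $q$ cross non-involutively. Run through the rational linear changes of derivations until $\xi_1^m$ occurs in $\sigma(L)$ and~\eqref{eq:generic} holds. Over finitely generated fields one can factor polynomials and recognize integers, so condition (2) of Theorem~\ref{thm:main} can be checked. For solution formulas, apply Theorem~\ref{thm:linear} to the linear factors.
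\end{proof}

For second-order operators no assumption on the symbol is needed. Below, $X,Y,Z$ are vector fields, $c\in K$, and operators are taken up to a non-zero factor from $K$ on the left.

\begin{theorem}\label{thm:second}
Let $L$ be a second-order operator in $d\ge3$ variables. If the quadratic form $\sigma(L)$ has rank at least three, then $L$ is irreducible. If the rank is one, so that $L=X^2+Z+c$, then $L$ is reducible if and only if $Z\in KX$.

If the rank is two, write $L=YX+Z+c$, extending $K$ if necessary, and put $\Pi=KX+KY$.

\smallskip\noindent
Case I (general case): $[X,Y]\notin\Pi$. Then $L$ is irreducible unless
\[
Z\equiv-n[X,Y]\pmod\Pi
\]
for an integer $n$. Interchanging $X$ and $Y$ replaces $n$ by $-1-n$, so let $n\ge0$. Then there is no divisor with symbol $\sigma(Y)$, and the following are equivalent:
\begin{enumerate}
\item $L$ is reducible;
\item $L$ has a solution formula along $X$ over a differential extension;
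\item $L$ has a Laplace divisor along $X$ of order at most $\binom{n+d-1}{d-1}$;
\item the system~\eqref{eq:system} with $p=\sigma(X)$ and $t=3(d-1)n$ has a non-zero solution.
\end{enumerate}

\noindent
Case II: $[X,Y]\in\Pi$ and $Z\notin\Pi$. Then $L$ is irreducible.

\smallskip\noindent
Case III: $[X,Y]\in\Pi$ and $Z\in\Pi$. If the coefficients are analytic, then in local coordinates near a generic point $L$ has the form~\eqref{eq:plane}, with the other variables as parameters. It is reducible if and only if its Laplace chain terminates in at least one direction.

\smallskip
In particular, reducibility is decidable outside Case~III.
\end{theorem}

\begin{proof}
A quadratic form of rank at least three has no linear factor over any field. In the other cases we scale $X$ and $Y$ to lie in $\dee_1+R$. This does not affect the conditions in the statement.

Let the rank be one, and write $Z=aX+Z'$ with a vector field $Z'\in R$. By Lemma~\ref{lem:ore}, a proper divisor gives a right factor $X-\Phi$ with $\ord\Phi\le0$. Then
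\[
[X,\Phi]+\Phi^2+a\Phi+Z'+c=0\,,
\]
and the term of degree $1$ gives $Z'=0$. Conversely, if $Z'=0$ and $\psi\ne0$ solves $L\psi=0$ in some extension, then $X-X(\psi)/\psi$ is a right factor.

Let the rank be two. We identify vector fields with linear forms in $\xi$, and take $p=X$, $q=Y$. The set $\mathcal R$ consists of the linear form $\rho=q-p$, and we may take $\xi_1-\theta_\rho=p$. Then
\[
\omega_\rho=[X,Y]\,,\qquad h=-Z\,,\qquad \rho\tau=h|_{\xi_1=\theta_\rho}\,.
\]
So~\eqref{eq:fuchs} says that $Z+n_\rho[X,Y]\in\Pi$. Since also $L=XY+(Z-[X,Y])+c$, a divisor with symbol $\sigma(Y)$ requires $Z-(1+n')[X,Y]\in\Pi$ for an integer $n'\ge0$. This proves Case~II and the first assertions of Case~I. In Case~I the crossing is non-involutive with index $n$. The equivalences follow from Theorems~\ref{thm:linear} and~\ref{thm:main}.

In Case~III, the Frobenius theorem gives coordinates $x,y,z_1,\dots,z_{d-2}$ in which $X$ and $Y$ are proportional to $\dee_x$ and $\dee_y$. By Theorem~\ref{thm:linear}, $L$ is reducible exactly when it has a solution formula along one of them, say $\dee_x$. Reduce the formula modulo $D\dee_x$ and write it as $\sum_\alpha W_\alpha\dee_z^\alpha$, where the $W_\alpha$ are operators in $\dee_y$. Since $L$ contains no $\dee_{z_i}$, the condition on the formula is that $LW_\alpha\in D\dee_x$ for every $\alpha$. It remains to apply Theorem~\ref{thm:laplace}.
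\end{proof}

\section*{Appendix}

Here we settle Problem~2. The operator below belongs to Case~I of Theorem~\ref{thm:second}, with $n=1$.

\begin{theoremA}
The operator
\[
L=\Big(\dee_y+x\dee_z+z^2\dee_x+\frac{x^2}2+\frac{z^3}3\Big)\dee_x-\dee_z-x
\]
is reducible: it annihilates
\[
u=\varphi_y+x\varphi_z+\Big(\frac{x^2}2+\frac{z^3}3\Big)\varphi
\]
for every $\varphi(y,z)$. Over any differential extension of $\mathbb Q(x,y,z)$, it is not a product of first-order operators and admits no Dini transformation.
\end{theoremA}

\begin{proof}
Put
\[
X=\dee_x\,,\quad Y=\dee_y+x\dee_z+z^2\dee_x\,,\quad B=Y+\frac{x^2}2+\frac{z^3}3\,,\quad C=\dee_z+x\,.
\]
The operators $X,B,C,1$ are linearly independent over the field of coefficients, and
\[
[X,B]=C\,,\qquad [X,C]=1\,,\qquad [B,C]=-2zX\,,\qquad L=BX-C=XB-2C\,.
\]
Hence $LB=(B^2-2z)X$. So $B$ is a solution formula along $X$, and $L$ is reducible by Theorem~\ref{thm:linear}.

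Now let $L=G_1G+H$, with $G_1$ and $G$ of order one and $H$ of order at most one. For a given $G$, the operator $H$ is determined modulo $KG$. Condition~\eqref{eq:dini} is unaffected by this freedom and by rescaling $G$. So there are two cases. In both we shall see that $H\notin KG$, so $G$ is not a right factor of $L$.

\smallskip\noindent
Case I: $G=X+\beta$. Up to sign, $H=\beta B+Y(\beta)+C$, and
\[
[G,H]=\beta_xB+\beta C+(Y\beta)_x-\beta\,Y(\beta)+1-\beta_z\,.
\]
If~\eqref{eq:dini} holds, the coefficients of $X$ and $C$ show that $[G,H]=\beta H$. This gives
\[
\beta_x=\beta^2\,,\qquad (Y\beta)_x+1-\beta_z=2\beta\,Y(\beta)\,.
\]
But $(Y\beta)_x=Y(\beta_x)+\beta_z=2\beta\,Y(\beta)+\beta_z$. So the second equation reads $1=0$.

\smallskip\noindent
Case II: $G=B+2\gamma$. Up to a constant factor, $H=\gamma X+\gamma_x+C$, and
\[
[G,H]=(Y(\gamma)-2z)X-\gamma C+Y(\gamma_x)-2\gamma\gamma_x-2\gamma_z\,.
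\]
If~\eqref{eq:dini} holds, then $[G,H]=-\gamma H$, that is,
\[
Y(\gamma)=2z-\gamma^2\,,\qquad Y(\gamma_x)=2\gamma_z+\gamma\gamma_x\,.
\]
Differentiating the first equation in $x$ gives $Y(\gamma_x)=-\gamma_z-2\gamma\gamma_x$. Comparing with the second, we get $\Xi(\gamma)=0$ for the vector field $\Xi=\dee_z+\gamma\dee_x$. The first equation also gives $[Y,\Xi]=-\gamma\,\Xi$. Applying this identity to $\gamma$, we find $\Xi(Y(\gamma))=0$. On the other hand, $\Xi(2z-\gamma^2)=2$. This contradiction completes the proof.
\end{proof}

\end{document}
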